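# A short proof of the endoscopic transfer of Deligne–Lusztig functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazhdan and Varshavsky gave an explicit endoscopic transfer for the Deligne–Lusztig functions on a $p$-adic group. We give a short proof of their theorem under their hypotheses. The main new tool is a logarithm obtained as the gradient of a single Weyl-invariant function on a torus. It is defined at once on the group, on its endoscopic groups and on all their connected semisimple centralizers.

## 1. The theorem

### 1.1. Statement

Let $F$ be a finite extension of $\mathbb Q_p$, with integers $\mathcal O$, maximal ideal $\mathfrak p$, residue field $k=\mathbb F_q$ and absolute Galois group $\Gamma$. For a connected reductive group $N$ and a point $z$ of its enlarged building $\mathcal B(N)$, we write $N_z\supset N_{z+}$ for the parahoric subgroup and its pro-unipotent radical. The corresponding lattices in the Lie algebra are $\mathfrak n_z\supset\mathfrak n_{z+}$, and the reductive quotient is $\mathsf N_z$. A bar denotes reduction.

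Let $G$ be a connected reductive $F$-group that splits over $F^{nr}$. Fix an unramified maximal torus $T\subset G$, with absolute Weyl group $W$ and reduction $\mathsf T$, and a point $x\in\mathcal B(T)\subset\mathcal B(G)$. Then $\mathsf T$ is a maximal torus of $\mathsf G_x$. Every maximal torus of every reductive quotient arises in this way [DB].

Let $(H,\kappa,\eta_0)$ be an endoscopic triple for $G$. It singles out a $\Gamma$-stable $(G\times H)(\bar F)$-orbit of *admissible* isomorphisms from maximal tori of $G$ to maximal tori of $H$. An admissible isomorphism defined over $F$ is called an *admissible embedding* $j:S\to H$. If $\gamma\in S(F)$ is strongly regular, we say that $\gamma$ *matches* $j\gamma$. We use the same language for Lie algebras.

A *marked group* is a triple $\mathbf N=(N,j,z)$ in which:

- $N$ is a connected reductive $F$-subgroup of $G$ or of $H$;
- $j:T\to N$ is the inclusion in the first case and an admissible embedding in the second;
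- $z\in\mathcal B(jT)\subset\mathcal B(N)$.

Put $\mathbf G=(G,\mathrm{incl},x)$. For a character $\theta$ of $\mathsf T(k)$, the *Deligne–Lusztig function* $\phi_{\mathbf N,\theta}$ is the virtual character $R_{\mathsf T}^\theta$ of $\mathsf N_z(k)$, inflated to $N_z$ and extended by zero.

We write $O$ and $SO$ for orbital and stable orbital integrals. For a function attached to $\mathbf N$ they are computed with $\operatorname{vol}(N_z)=1$. Equivalently, one may use any Haar measure and divide the function by $\operatorname{vol}(N_z)$. The maximal compact subgroup of a torus has volume $1$.

Suppose that $H$ is unramified, and fix a hyperspecial point $y\in\mathcal B(H)$. Stable classes of embeddings $T\to H$ are classified by Frobenius-stable Weyl orbits of identifications of character lattices. By Lang's theorem, so are conjugacy classes of embeddings $\mathsf T\to\mathsf H_y$. The latter embeddings lift, so the two sets of classes correspond bijectively. We can therefore choose a set $J$ of representatives for the stable classes of admissible embeddings $j:T\to H$ with $y\in\mathcal B(jT)$.

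Normalize the Langlands–Shelstad transfer factor $\Delta$ as in [KV12]. That is, use an unramified $L$-embedding $\eta$, a pinning of the quasi-split form $G^*$ that is integral at a hyperspecial point $x^*$, and any base point for $\Delta_{III_1}$. As above, there is an embedding $T\to G^*$, stably conjugate to $T\subset G$, whose building contains $x^*$. For an admissible embedding $j:T\to H$, let $c(j)$ be the factor $\Delta_{III_1}$ computed with this embedding into $G^*$. It depends only on the stable class of $j$. In [KV12] it is written $\operatorname{inv}_{\mathcal E}(\mathfrak a_0^{(3)},\mathfrak a^{(3)})$.

**Theorem (Kazhdan–Varshavsky).** *Assume that $p\nmid|W|$ and that there is $X_0\in\mathfrak t(\mathcal O)$ whose reduction has trivial stabilizer in $W$. Let $\gamma_H\in H(F)$ be strongly $G$-regular.*

*(a) If $H$ is ramified, the $\kappa$-orbital integral of $\phi_{\mathbf G,\theta}$ vanishes at every element matching $\gamma_H$.*

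*(b) If $H$ is unramified, then*
$$\sum_\gamma\Delta(\gamma_H,\gamma)\,O_\gamma(\phi_{\mathbf G,\theta})=\sum_{j\in J}c(j)\,SO_{\gamma_H}(\phi_{(H,j,y),\theta}),\tag{1}$$
*where $\gamma$ runs over the conjugacy classes matching $\gamma_H$.*

The condition on $X_0$ forces every $d\alpha(X_0)$ to be a unit, since otherwise the reflection in the root $\alpha$ would fix $\bar X_0$. So it says exactly that $\bar X_0$ is strongly regular in $\operatorname{Lie}\mathsf G^*_{x^*}$, which is the hypothesis of [KV12].

### 1.2. Previous work and what is new

Kottwitz conjectured the case where $G$ is split adjoint, $x$ is hyperspecial and $\theta=1$. The only proof of the theorem that I know is that of [KV12]. Related results on depth-zero characters are in [KV06], [Kal] and [BV].

We keep the strategy of [KV12]: descend to topologically unipotent elements, and there express Green functions as Fourier transforms. We also use three deep theorems that are quoted there; they are stated in §2. No lemma of [KV12] is assumed. The simplification is in the passage from those three theorems to the result. Section numbers below refer to the arXiv version of [KV12].

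1. **The logarithm.** In [KV12] an integral quasi-logarithm and its properties are imported from [KV06] for simply connected groups. It is carried to $H$ by an eight-step extension argument (§5), and the theorem is reduced to the simply connected case (§7). Here one formula defines it on all the groups involved, and Lemma 1 proves everything we need about it. No isogenies occur.

2. **The descent.** We match Green functions for arbitrary parahorics on the endoscopic side and for any normalization of the transfer factor (Proposition 4). Descent then needs only one unfolding identity and one bijection, and it proves (a) and (b) together. This removes the integral Chevalley maps (§3.1), the extended endoscopic triples for centralizers (§6), and the functorial properties of $\operatorname{inv}_{\mathcal E}$.

3. **The two auxiliary computations.** One Gauss sum replaces the calculation of Weil constants (§4.2) and its external input on inner forms. A comparison of orders replaces the base change theorem for the Langlands correspondence of tori (§8.1).

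Several ideas are borrowed. For a single representation, our logarithm is the map of Bardsley and Richardson [BR], and Kostant and Michor [KM, 2.4] observed that it is the gradient of the character. The unfolding in Lemma 2 is a form of Kazhdan's lemma [K84]. The functions $\delta$ of §4 and their matching come from [KV06] and [KV12]. Comparisons of transfer factors like Lemma 5 appear in [Ha], [Kal] and [KV12].

## 2. Results used

We use standard Bruhat–Tits theory [KP] and the Deligne–Lusztig character formula. We also use the topological Jordan decomposition: a compact element is uniquely a commuting product $g_sg_u$, with $g_s$ of finite order prime to $p$ and $g_u$ topologically unipotent.

**Transfer factors** ([LS87, §3], [Ko99]). Let $j:S\to H$ be an admissible embedding. Let $R\supset R_H$ be the roots of $S$ in $G$ and in $H$. Given $a$-data and $\chi$-data for $R$, put
$$\Pi(t_\alpha)=\prod_{\alpha\in(R\smallsetminus R_H)/\Gamma}\chi_\alpha(t_\alpha/a_\alpha)\prod_{\alpha\in R\smallsetminus R_H}|t_\alpha|^{1/2}.$$
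By definition, the factors for the group and for the Lie algebra are
$$\Delta(j\gamma,\gamma)=A(j)\,\xi(\gamma)\,\Pi(\alpha(\gamma)-1),\qquad \Delta(jX,X)=A(j)\,\Pi(d\alpha(X)).\tag{2}$$
Here $A(j)=\Delta_I\Delta_{III_1}$ does not depend on $\gamma$ or $X$, and $\xi=\Delta_{III_2}$ is a character of $S(F)$. Both factors are stably invariant in the first variable. In the second variable they transform by $\kappa$ under stable conjugacy.

If $G$ is a torus, then $J$ has one element and $\Delta=c(j)\xi$ with $\xi$ unramified, so the theorem is clear. From now on $W\ne1$, and hence $p$ is odd. We always take the $\chi$-data tame, and unramified if $S$ is unramified. Then **$\Pi$ is unchanged when its arguments are multiplied by principal units.**

**Fourier transforms.** Fix a character $\psi$ of $F$ that is trivial on $\mathfrak p$ but not on $\mathcal O$. Given a nondegenerate invariant symmetric form $B$ on $\mathfrak n$, put $\hat\varphi(Y)=\int\varphi(X)\psi(B(X,Y))\,dX$, with the self-dual measure. The Weil index $\gamma_\psi(\mathfrak n)$ is the phase of $\int_\Lambda\psi(B(X,X)/2)\,dX$, for any lattice $\Lambda$ containing its dual.

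**Theorem W** (Waldspurger and Ngô; [W95, VIII], [W97], [W06], [Ng]). *Let $H'$ be an endoscopic group of a connected reductive $F$-group $M$. Give $\mathfrak m$ and $\mathfrak h'$ nondegenerate invariant symmetric forms that correspond under admissible isomorphisms. If $\varphi'\in C_c^\infty(\mathfrak h'(F))$ is a transfer of $\varphi\in C_c^\infty(\mathfrak m(F))$, then $\gamma_\psi(\mathfrak h')\hat\varphi'$ is a transfer of $\gamma_\psi(\mathfrak m)\hat\varphi$.*

Some input of this depth is needed, since for large $p$ the main theorem implies the fundamental lemma for unit elements.

**Green functions.** A *quasi-logarithm* of a reductive group $\mathsf L$ is a conjugation-equivariant morphism $\Phi:\mathsf L\to\operatorname{Lie}\mathsf L$ with $\Phi(1)=0$ and $d\Phi_1=\mathrm{id}$. The Green function $Q_{\mathsf T}^{\mathsf L}$ is the restriction of $R_{\mathsf T}^\theta$ to unipotent elements.

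**Theorem S** (Springer's hypothesis; [Sp], [K77], [Lu], in the form [KV06, Theorem A.1]). *Let $\mathsf L$ be a connected reductive $k$-group with a maximal torus $\mathsf T$, a quasi-logarithm $\Phi$, and a nondegenerate invariant symmetric form $B$ on its Lie algebra. Let $\mathsf O$ be the $\mathsf L(k)$-orbit of an element of $\operatorname{Lie}\mathsf T(k)$ with centralizer $\mathsf T$. Then for unipotent $u\in\mathsf L(k)$,*
$$Q_{\mathsf T}^{\mathsf L}(u)=(-1)^{\operatorname{rk}_k\mathsf L-\operatorname{rk}_k\mathsf T}\,q^{-\dim(\mathsf L/\mathsf T)/2}\sum_{X\in\mathsf O}\psi\big(B(X,\Phi u)\big).$$

**Descent.** Let $s\in G(F)$ and $s_H\in H(F)$ be semisimple. Put $M=Z_G(s)^\circ$ and $H'=Z_H(s_H)^\circ$, and assume that $H'$ is quasi-split. Consider the admissible isomorphisms from maximal tori of $M$ to maximal tori of $H'$ that carry $s$ to $s_H$. A *descent class* is a $\Gamma$-stable $(M\times H')(\bar F)$-orbit $e$ of such isomorphisms.

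Under $e$, the roots of $H'$ become the roots $\alpha$ of $M$ with $\kappa(\alpha^\vee)=1$. Thus $e$ makes $H'$ an endoscopic group of $M$, with the same $\kappa$ and with $e$ as its set of admissible isomorphisms [LS90, 1.4]. Let $\Delta_e$ be the corresponding Lie algebra transfer factor, which is defined up to a scalar.

**Theorem LS** (Langlands and Shelstad; [LS90, Theorem 1.6.A and Lemma 3.5.A]). *Suppose that $\Delta$ is defined and that some member of $e$ is defined over $F$. Then $\Delta_e$ can be normalized so that, for every $j:S\to H'$ in $e$ defined over $F$,*
$$\Delta\big(j(s\exp X),\,s\exp X\big)=\Delta_e(jX,X)$$
*for all sufficiently small $X\in\mathfrak s(F)$ such that $s\exp X$ is strongly regular.*

## 3. A logarithm as a gradient

**A form on $\mathfrak t$.** Let $h_\alpha=d\alpha^\vee(1)$. Averaging over $W$ splits $\mathfrak t(\mathcal O^{nr})$ into its $W$-invariants and the span of the $h_\alpha$. On the first summand choose any perfect symmetric form defined over $\mathcal O$. On the second take the $W$-invariant form for which the short coroots of each irreducible factor have square length $2$. Their orthogonal sum $B$ is defined over $\mathcal O$ and satisfies
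$$B(X,h_\alpha)=b_\alpha\,d\alpha(X),\qquad b_\alpha\in\{1,2,3\}.\tag{3}$$
The value $3$ occurs only in type $G_2$, so each $b_\alpha$ is a unit. A vector in the radical of the second summand modulo $\mathfrak p$ is therefore killed by all roots. It is then $W$-invariant, hence zero. So $B$ is perfect.

**A class function.** Choose an $\mathcal O$-morphism $\ell:T\to\mathfrak t$ with $\ell(1)=0$ and $d\ell_1=\mathrm{id}$, by lifting a basis of the cotangent space at $1$. Put
$$f(t)=\frac1{2|W|}\sum_{w\in W}B\big(\ell(wt),\ell(wt)\big).$$
This function is $W$-invariant and defined over $\mathcal O$. It has a critical point at $1$, with Hessian $B$.

By the Chevalley restriction theorem, $f$ extends uniquely to a class function on $G$. Through admissible isomorphisms it also gives a unique class function on $H$. By uniqueness both are defined over $F$. We call both $f$.

**Its gradient.** Let $N$ be a connected reductive $F$-subgroup of maximal rank in $G$ or $H$. Weyl orbit sums are integral combinations of characters of representations. So $f|_N=\sum r_i\operatorname{tr}\rho_i$, with $r_i\in\mathcal O^{nr}$ and with $\rho_i$ algebraic representations of $N$ over a splitting field. View $X,Y\in\mathfrak n$ as left-invariant vector fields, and define a form $B$ on $\mathfrak n$ and a map $\Phi:N\to\mathfrak n$ by
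$$\begin{aligned}B(X,Y)&=(XYf)(1)=\sum r_i\operatorname{tr}\big(d\rho_i(X)\,d\rho_i(Y)\big),\\ B(\Phi g,Y)&=(Yf)(g)=\sum r_i\operatorname{tr}\big(\rho_i(g)\,d\rho_i(Y)\big).\end{aligned}\tag{4}$$

The form $B$ is symmetric and invariant, and on a Cartan subalgebra it is the form constructed above. Invariance gives $B(X_\alpha,X_{-\alpha})=b_\alpha$ for root vectors with $[X_\alpha,X_{-\alpha}]=h_\alpha$. So $B$ is nondegenerate, and $\Phi$ is a well-defined equivariant $F$-morphism. Comparing the two lines of (4) gives $d\Phi_1=\mathrm{id}$.

By equivariance, $\Phi$ maps each maximal torus $S$ into $\mathfrak s$, so $\Phi|_S$ is the gradient of $f|_S$. It follows that $\Phi(1)=0$, that $\Phi|_S$ does not depend on $N$, and that **$B$ and $\Phi$ are compatible with all admissible isomorphisms.**

**Lemma 1.** *(i) Let $u$ be a topologically unipotent element of a maximal torus of $G_{\bar F}$, and let $\alpha$ be a root. Then $d\alpha(\Phi u)$ is $\alpha(u)-1$ times a principal unit.*

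*Now let $N$ split over $F^{nr}$, and let $z\in\mathcal B(N)$.*

*(ii) The lattices $\mathfrak n_z$ and $\mathfrak n_{z+}$ are dual for $\psi\circ B$, and $B$ reduces to a nondegenerate invariant form $\bar B$ on $\operatorname{Lie}\mathsf N_z$. The map $\Phi$ sends $N_z$ into $\mathfrak n_z$ and reduces to a quasi-logarithm $\bar\Phi$ of $\mathsf N_z$.*

*(iii) If $u\in N(F)$ is semisimple and topologically unipotent, and $\Phi u\in\mathfrak n_z$, then $u\in N_z$.*

*Proof.* (i) We may assume $u\in T(\bar F)$. Write $f|_T=\sum f_\lambda\lambda$ with $\lambda\in X^*(T)$ and $f_\lambda\in\mathcal O^{nr}$, and put $n_\lambda=\langle\lambda,\alpha^\vee\rangle$. Use (3), and pair $\lambda$ with its reflection $\lambda-n_\lambda\alpha$:
$$2b_\alpha\,d\alpha(\Phi u)=2\sum f_\lambda n_\lambda\lambda(u)=\sum f_\lambda n_\lambda\lambda(u)\big(1-\alpha(u)^{-n_\lambda}\big).$$
All $\lambda(u)$ are principal units. So the right side is $\alpha(u)-1$ times an element congruent to $\sum f_\lambda n_\lambda^2=B(h_\alpha,h_\alpha)=2b_\alpha$.

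(ii) Work over $F^{nr}$. The statements about $B$ can be read off from a Chevalley basis for an apartment through $z$, because $B$ is perfect on the toral part and the $b_\alpha$ are units.

The parahoric preserves a lattice in each $\rho_i$, so $\rho_i$ extends to the parahoric group scheme. The semisimplification $\bar\rho_i$ of its special fibre is a representation of $\mathsf N_z$. For $g\in N_z$ and $X,Y\in\mathfrak n_z$, the right sides of (4) are therefore integral, and they reduce to the same expressions in $\bar\rho_i,\bar g,\bar X,\bar Y$.

Taking $Y\in\mathfrak n_{z+}$ gives $\Phi g\in\mathfrak n_z$. The reduced formulas define an equivariant morphism $\bar\Phi$ with $d\bar\Phi_1=\mathrm{id}$. Being the reduction of $\Phi$, it vanishes at $1$ and is defined over $k$.

(iii) By averaging, the coroots of $N$ span a direct summand of the cocharacter lattice tensored with $\mathbb Z_p$. So $\pi_1(N)$ has no $p$-torsion, and the Kottwitz homomorphism kills $u$. It therefore suffices to show that $u$ fixes $z$.

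We may move $z$ to a rational point of its facet and then replace $F$ by a finite extension; note that (ii) holds over every such extension. So assume that $z$ is hyperspecial and that $u$ lies in a Borel subgroup defined over $F$. By the Iwasawa decomposition, this Borel subgroup is $SU$, where $U$ is its unipotent radical and $S$ is a split torus whose apartment contains $z$.

Write $u=tv$ accordingly. Since $u$ is semisimple, it is $U$-conjugate to $t$. Hence $\bar t=1$, and $\Phi u=\Phi t+Y$ with $Y\in\operatorname{Lie}U$. By (ii), $\Phi t$ reduces to $0$. By hypothesis, $Y$ is then integral.

Suppose that $v$ is not integral. Take a cocharacter $\mu$ of $S$ with positive weights on $U$. Conjugation by $\mu(a)$ multiplies the root coordinates of $v$ by positive powers of $a$. After a further extension of $F$, we can thus choose $a$ with $|a|<1$ such that $v'=\mu(a)v\mu(a)^{-1}$ is integral and $\bar v'\ne1$.

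Then $\Phi(tv')=\Phi t+\operatorname{Ad}(\mu(a))Y$ reduces to $0$. So $\bar\Phi$ vanishes on the $\mu$-orbit of $\bar v'$, and $1$ lies in the boundary of this orbit. But $1$ is an isolated zero of $\bar\Phi$, since $d\bar\Phi_1=\mathrm{id}$. Hence $v$ is integral, and $u$ fixes $z$. ∎

## 4. Unfolding orbital integrals

Let $\mathbf N=(N,j,z)$ be a marked group, and identify $T$ with $jT$. We attach two more functions to it.

- $Q_{\mathbf N}(u)=Q_{\mathsf T}^{\mathsf N_z}(\bar u)$ for topologically unipotent $u\in N_z$, and $Q_{\mathbf N}=0$ elsewhere on $N(F)$.
- $\delta_{\mathbf N}$ is the characteristic function of the set of $X\in\mathfrak n_z$ such that $\bar X$ is $\mathsf N_z(k)$-conjugate to $\bar X_0$.

Put $\Omega=X_0+\mathfrak p\,\mathfrak t(\mathcal O)$. Identify $\mathsf T(k)$ with the group of elements of $T(\mathcal O)$ of finite order prime to $p$. For such an element $s$, let $\mathbf N(s)$ be the marked group $(Z_N(s)^\circ,j,z)$.

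**Lemma 2.** *(i) For regular semisimple $X\in\mathfrak n(F)$, the integral $O_X(\delta_{\mathbf N})$ is the number of elements of $\Omega$ that are $N(F)$-conjugate to $X$.*

*(ii) For strongly regular $\gamma\in N(F)$,*
$$O_\gamma(\phi_{\mathbf N,\theta})=\sum_{s\in\mathsf T(k)}\theta(s)\sum_uO_u(Q_{\mathbf N(s)}).$$
*Here $u$ runs over the topologically unipotent conjugacy classes of $Z_N(s)^\circ(F)$ such that $su$ is $N(F)$-conjugate to $\gamma$.*

*Proof.* Both parts follow from one identity. Let $M\subset N$ be connected reductive of maximal rank. Let $K\subset N(F)$ and $K'\subset K\cap M(F)$ be compact open subgroups of $N(F)$ and $M(F)$, each of volume $1$. Let $\varphi\in C_c^\infty(M(F))$ be $K'$-invariant, and extend it by zero. For strongly regular $g$ put
$$\operatorname{Ind}\varphi(g)=\sum_{h\in K/K'}\varphi(h^{-1}gh).$$
Then
$$O_\gamma(\operatorname{Ind}\varphi)=\sum_{\gamma'}O^M_{\gamma'}(\varphi),\tag{5}$$
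where $\gamma'$ runs over the $M(F)$-classes in $M(F)$ that lie in the class of $\gamma$.

Indeed, the left side is the sum of $\operatorname{Ind}\varphi(g)/\operatorname{vol}(K\cap Z_N(g))$ over the $K$-orbits $g$ in the class of $\gamma$. The right side is the sum of $\varphi(g')/\operatorname{vol}(K'\cap Z_N(g'))$ over the $K'$-orbits $g'\in M(F)$ in that class; note that $Z_N(g')\subset M$. Each such $K'$-orbit inside the $K$-orbit of $g$ occurs exactly $[K\cap Z_N(g'):K'\cap Z_N(g')]$ times in $\operatorname{Ind}\varphi(g)$. This proves (5). The same proof works for Lie algebras.

(i) All $d\alpha(X_0)$ are units, so $\operatorname{ad}X_0$ is invertible on each Moy–Prasad graded piece of $\mathfrak n/\mathfrak t$. By successive approximation, every element of $X_0+\mathfrak n_{z+}$ is $N_{z+}$-conjugate to an element of $\Omega$.

If $h\in N_z$ carries one element of $\Omega$ to another, then $h$ normalizes $T$ and fixes $\bar X_0$. So $h\in T(\mathcal O)$. Thus $\delta_{\mathbf N}=\operatorname{Ind}1_\Omega$ for $M=T$, $K=N_z$ and $K'=T(\mathcal O)$. Now apply (5).

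(ii) Fix $s$ and put $M=Z_N(s)^\circ$. A root is trivial on $s$ if and only if it is trivial on $\bar s$. The description of parahorics by root groups over $F^{nr}$ therefore gives
$$M_z\subset N_z,\qquad \mathsf M_z=Z_{\mathsf N_z}(\bar s)^\circ,\qquad M_{z+}=Z_{N_{z+}}(s).$$

The character formula [DL, Theorem 4.2] says that $\phi_{\mathbf N,\theta}=\sum_s\theta(s)\phi_s$. Here $\phi_s$ is supported on $N_z$, and for $g\in N_z$,
$$\phi_s(g)=\sum_{\bar h\in\bar C/\mathsf M_z(k)}Q_{\mathsf T}^{\mathsf M_z}(\bar h^{-1}\bar g_u\bar h),\qquad \bar C=\{\bar h\in\mathsf N_z(k):\bar h^{-1}\bar g_s\bar h=\bar s\}.$$

Let $C=\{h\in N_z:h^{-1}g_sh=s\}$. By the Schur–Zassenhaus theorem, two elements of order prime to $p$ with the same reduction are conjugate under the pro-$p$ group $N_{z+}$. So $C\to\bar C$ is onto, and its fibres are cosets of $M_{z+}$. Hence $C/M_z=\bar C/\mathsf M_z(k)$.

For $h\in C$, the element $h^{-1}g_uh$ centralizes $s$. Its reduction is unipotent, so it lies in the connected centralizer $\mathsf M_z$. Hence $h^{-1}g_uh\in M_z\,Z_{N_{z+}}(s)=M_z$.

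It follows that $\phi_s=\operatorname{Ind}\varphi$ for $\varphi(m)=Q_{\mathbf N(s)}(s^{-1}m)$, $K=N_z$ and $K'=M_z$. Now apply (5). ∎

## 5. Green functions match

**Lemma 3.** *For every marked group $\mathbf N$ and every semisimple topologically unipotent $u\in N(F)$,*
$$Q_{\mathbf N}(u)=q^{\dim T/2}\,\gamma_\psi(\mathfrak t)^{-1}\cdot\gamma_\psi(\mathfrak n)\,\hat\delta_{\mathbf N}(\Phi u).$$

*Proof.* By Lemma 1(ii), $\mathfrak n_{z+}$ has self-dual volume $q^{-\dim\mathsf N_z/2}$, and $\hat\delta_{\mathbf N}$ is supported on $\mathfrak n_z$. For $Y\in\mathfrak n_z$,
$$\hat\delta_{\mathbf N}(Y)=q^{-\dim\mathsf N_z/2}\sum_X\psi\big(\bar B(X,\bar Y)\big),$$
where $X$ runs over the orbit of $\bar X_0$. Put $\varepsilon=(-1)^{\operatorname{rk}_k\mathsf N_z-\operatorname{rk}_k\mathsf T}$. Then
$$Q_{\mathbf N}(u)=\varepsilon\,q^{\dim T/2}\,\hat\delta_{\mathbf N}(\Phi u).$$
For $u\in N_z$ this is Theorem S. For $u\notin N_z$ both sides vanish, by Lemma 1(iii).

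It remains to show that $\gamma_\psi(\mathfrak n)/\gamma_\psi(\mathfrak t)=\varepsilon$. Compute the Weil indices with the lattices $\mathfrak n_z$ and $\mathfrak t(\mathcal O)$. The ratio is the phase of the Gauss sum of $V=(\operatorname{Lie}\mathsf T)^\perp\subset\operatorname{Lie}\mathsf N_z$. The dimension of $V$ is even, so this phase is $1$ if $V$ is split and $-1$ otherwise.

Now $V$ is split if and only if Frobenius preserves each of its two families of maximal isotropic subspaces over $\bar k$. Two such subspaces are in the same family if and only if their intersection has even codimension in each.

One such subspace is the nilradical $\mathfrak u$ attached to a Borel subgroup containing $\mathsf T$. The codimension of $\mathfrak u\cap\operatorname{Fr}\mathfrak u$ in $\mathfrak u$ is the length $l(w)$ of the relative position $w$ of that Borel subgroup and its Frobenius image. So the phase is $(-1)^{l(w)}$, which equals $\varepsilon$ by [Ca, 7.5.2]. ∎

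For the rest of this section and in §6, let $s\in\mathsf T(k)$, and let $M,s_H,H'$ and $e$ be as in §2. Let $P_e$ be any set of representatives for the $H'$-stable classes of $F$-embeddings $i:T\to H'$ that belong to $e$. This set may be empty.

**Proposition 4.** *Choose any points $y_i\in\mathcal B(iT)$ for $i\in P_e$, and any normalization of $\Delta_e$. Let $v\in H'(F)$ be topologically unipotent, with $s_Hv$ strongly $G$-regular. Then*
$$\sum_u\Delta_e(\Phi v,\Phi u)\,O_u(Q_{\mathbf G(s)})=\sum_{i\in P_e}\Delta_e(iX_0,X_0)\,SO_v(Q_{(H',i,y_i)}),$$
*where $u$ runs over the conjugacy classes of $M(F)$ matching $v$ under $e$.*

*Proof.* We first claim that $\sum_i\Delta_e(iX_0,X_0)\,\delta_{(H',i,y_i)}$ is a transfer of $\delta_{\mathbf G(s)}$.

Let $Y\in\mathfrak h'(F)$ be $M$-regular. By Lemma 2(i), the sum $\sum_X\Delta_e(Y,X)O_X(\delta_{\mathbf G(s)})$ equals the sum of $\Delta_e(Y,X)$ over the elements $X\in\Omega$ that match $Y$. An element $X\in\Omega$ matches $Y$ if and only if $iX$ is stably conjugate to $Y$ for some $i\in P_e$. This $i$ is unique because $X$ is regular, and (2) gives
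$$\Delta_e(Y,X)=\Delta_e(iX,X)=\Delta_e(iX_0,X_0).$$
By Lemma 2(i) again, the number of $X$ belonging to a given $i$ is $SO_Y(\delta_{(H',i,y_i)})$. This proves the claim.

By Lemma 1(i), $\Phi v$ is $M$-regular and has the same centralizer $S'$ as $v$. The elements matching $v$, and those matching $\Phi v$, are both parametrized by the $F$-isomorphisms in $e$ with target $S'$. So $\Phi$ is an equivariant bijection between these two sets. Likewise, $\Phi$ is an equivariant bijection between the stable classes of $v$ and of $\Phi v$.

Apply Theorem W to the claim, evaluate at $\Phi v$, and multiply by $q^{\dim T/2}\gamma_\psi(\mathfrak t)^{-1}$. By Lemma 3, the result is the stated identity. ∎

## 6. The transfer factor

**Lemma 5.** *Suppose that $P_e\neq\emptyset$, so that $H$ is unramified. Normalize $\Delta_e$ by Theorem LS. Then, for $u$ and $v$ as in Proposition 4 and for $i\in P_e$,*
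$$\Delta(s_Hv,su)=\Delta_e(\Phi v,\Phi u),\qquad\Delta_e(iX_0,X_0)=c(i).$$

*Proof.* Let $j:S\to H'$ be a member of $e$ defined over $F$.

*Step 1. The character $\xi$ is trivial on topologically unipotent elements, and on $S(\mathcal O)$ if $S$ is unramified.*

The Langlands parameter of $\xi$ is the cocycle $\mathbf a:W_F\to\hat S$ that compares, through $\eta$, the embeddings of ${}^LS$ into ${}^LH$ and ${}^LG$ given by the $\chi$-data [LS87, 3.5]. By their defining formulas [LS87, 2.5–2.6], these embeddings send $1\rtimes w$ to $1\rtimes w$ whenever $w$ acts trivially on $\hat S$ and the $\chi_\alpha$ kill all conjugates of $w$. The same holds for $\eta$ on the inertia group $I$.

If $S$ is unramified, it follows that $\mathbf a|_I=1$. So $\xi$ is an unramified character and is trivial on $S(\mathcal O)$ [Bo, 9.5].

In general, $I$ acts on $\hat S$ through the Weyl group, whose order is prime to $p$. So $\mathbf a$ is trivial on wild inertia. Hence $\mathbf a|_I$ and the action of $I$ factor through a finite quotient of order $m$ prime to $p$. The class of $\mathbf a^m$ is then inflated from $H^1(W_F/I,\hat S^I)$.

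The $m$-th power of an element of $\hat S^I$ is a norm from the connected group $\hat S$. It therefore lies in $(\hat S^I)^\circ$, which is the dual of an unramified quotient torus of $S$. So $\xi^{m^2}$ comes from an unramified character of that quotient, and it kills all compact elements. For topologically unipotent $u$, the value $\xi(u)$ also has $p$-power order. Hence $\xi(u)=1$.

*Step 2. The first identity.*

For $M$ use the restrictions of the $a$-data and $\chi$-data of $G$. Split $\Pi=\Pi_M\Pi^M$ into the products over the roots of $M$ and over the other roots. By (2),
$$\Delta_e(jX,X)=A_e(j)\,\Pi_M(d\alpha(X))$$
for a constant $A_e(j)$.

Let $u\in S(F)$ be topologically unipotent, with $su$ strongly regular. If $\alpha$ is not a root of $M$, then $\alpha(s)-1$ is a unit, and $\alpha(su)-1$ differs from it by a principal unit. With Step 1 this gives
$$\Delta(j(su),su)=A(j)\,\xi(s)\,\Pi^M(\alpha(s)-1)\cdot\Pi_M(\alpha(u)-1).$$

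For $u=\exp X$ with $X$ small, the last factor is $\Pi_M(d\alpha(X))$. So Theorem LS says that
$$A_e(j)=A(j)\,\xi(s)\,\Pi^M(\alpha(s)-1).\tag{6}$$
For general $u$, the last factor is $\Pi_M(d\alpha(\Phi u))$ by Lemma 1(i). This proves the first identity.

*Step 3. The second identity.*

Take $S=T$ and $j=i$, with the units $a_\alpha=d\alpha(X_0)$ as $a$-data. Then $\Delta_e(iX_0,X_0)=A_e(i)$. The last two factors in (6) equal $1$, by Step 1 and because the $\chi$-data are unramified. So $A_e(i)=\Delta_I\cdot c(i)$.

The cocycle defining $\Delta_I$ is built from the $a$-data, the pinning, and an element conjugating the torus of the pinning to $T\subset G^*$ [LS87, 2.3]. The first two are integral at $x^*$ over $\mathcal O^{nr}$, and the third can be chosen so. Its class therefore comes from $H^1(F^{nr}/F,T(\mathcal O^{nr}))$, which vanishes by Lang's theorem. So $\Delta_I=1$. ∎

## 7. Proof of the theorem

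If $H$ is ramified, it contains no unramified maximal torus. In that case put $J=\emptyset$, and let $\Delta(\gamma_H,\cdot)$ be any nowhere vanishing function on the elements matching $\gamma_H$ that transforms by $\kappa$. Then (a) is also the identity (1). We prove (1) in both cases.

Both sides vanish unless $\gamma_H$ is compact. Let $\gamma_H=s_Hv$ be its topological Jordan decomposition. After replacing $\gamma_H$ by a stable conjugate, we may assume that $H'=Z_H(s_H)^\circ$ is quasi-split [Ko82, Lemma 3.3 and Corollary 2.2].

Expand both sides of (1) by Lemma 2(ii). We fix $s\in\mathsf T(k)$, put $M=Z_G(s)^\circ$, and compare the coefficients of $\theta(s)$.

**The left side.** Let $u\in M(F)$ be topologically unipotent, and suppose that $su$ matches $\gamma_H$. The admissible embedding carrying $su$ to $\gamma_H$ is unique. It carries $s$ to $s_H$ and $u$ to $v$, so it lies in a unique descent class $e$. Conversely, if $u$ matches $v$ under a descent class, then $su$ matches $\gamma_H$. The coefficient on the left is therefore
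$$\sum_e\sum_u\Delta(\gamma_H,su)\,O_u(Q_{\mathbf G(s)}),\tag{7}$$
where $u$ runs over the classes of $M(F)$ matching $v$ under $e$.

**The right side.** For $j\in J$ put $H_j=Z_H(js)^\circ$. This group is quasi-split, since $y$ is hyperspecial for it. The coefficient on the right is
$$\sum_{(j,v')}c(j)\,SO_{v'}(Q_{(H_j,j,y)}).$$
Here $j\in J$, and $v'$ runs over the topologically unipotent stable classes of $H_j(F)$ such that $(js)v'$ is stably conjugate to $\gamma_H$ in $H$.

To reindex this sum, let $\mathcal C$ be the set of pairs $(j,H'h)$, where $j\in J$ and $H'h$ is a $\Gamma$-stable coset in $H(\bar F)$ with $h(js)h^{-1}=s_H$. For such a pair, $\operatorname{Int}(h):H_j\to H'$ is an inner twist between quasi-split groups. Choose $h$ in its coset so that $\operatorname{Int}(h)$ carries an $F$-pinning to an $F$-pinning. This isomorphism is then defined over $F$. The two maps
$$(j,H'h)\mapsto(j,h^{-1}vh),\qquad(j,H'h)\mapsto i=\operatorname{Int}(h)\circ j$$
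are bijections from $\mathcal C$ onto the set of pairs $(j,v')$ and onto the set of stable classes represented by $\bigsqcup_eP_e$, respectively.

Their inverses are as follows. Given $(j,v')$, take $h$ conjugating $(js)v'$ to $\gamma_H$. Given $i$, take the unique $j\in J$ stably conjugate to $i$ in $H$, and take $h$ conjugating $j$ to $i$. In each case $h$ is unique up to left multiplication by a maximal torus of $H'$, and its Galois conjugates have the same property as $h$. So the coset $H'h$ is well defined and $\Gamma$-stable. It depends only on the stable class of $v'$ or of $i$.

We take the embeddings $i=\operatorname{Int}(h)\circ j$ as the representatives in $P_e$. The isomorphism $\operatorname{Int}(h)$ carries $(H_j,j,y)$ to a marked group $(H',i,y_i)$, and it carries $v'$ to $v$. Also $c(i)=c(j)$. The coefficient on the right is therefore
$$\sum_e\sum_{i\in P_e}c(i)\,SO_v(Q_{(H',i,y_i)}).\tag{8}$$

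**Comparison.** Fix $e$. If $P_e\ne\emptyset$, the $e$-terms of (7) and (8) are equal, by Proposition 4 and Lemma 5.

If $P_e=\emptyset$, the $e$-term of (8) is zero. The elements $u$ in the $e$-term of (7), if there are any, form one stable class in $M$. On this class the functions $\Delta(\gamma_H,su)$ and $\Delta_e(\Phi v,\Phi u)$ both transform by $\kappa$, so they are proportional. By Proposition 4, the $e$-term of (7) is also zero.

Thus (7) equals (8) for every $s$. This proves (1), and hence both parts of the theorem. ∎
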